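\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\title{\textbf{The Hardy--Littlewood main term\\ for sums of unlike powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $2\le k_1<\cdots<k_s$ have gaps at most $d$. We prove that every large
integer has at least $1-O(s^{-\delta})$ times the predicted number of
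representations as $x_1^{k_1}+\cdots+x_s^{k_s}$, where $\delta>0$ depends
only on $k_1$ and $d$. The mean relative deviation from the prediction is
also $O(s^{-\delta})$. The roots are unrestricted, and $\sum k_i^{-2}$ may be
arbitrarily small, so the result lies outside the range reached by
Vinogradov's mean value theorem. The proof bounds the entropy of the sum
along the powers of one prime, using a different exponent at each level.
\end{abstract}

\section{Introduction}

Let $2\le k_1<\cdots<k_s$ be integers, and let $R(n)$ count the solutions of
\[
 n=x_1^{k_1}+\cdots+x_s^{k_s}
\]
in positive integers. Put
\[
 H=\sum_{i=1}^s\frac1{k_i},\qquad
 M(n)=\frac{\prod_i\Gamma(1+1/k_i)}{\Gamma(H)}\,n^{H-1}.
\]
The Hardy--Littlewood heuristic predicts $R(n)\sim\mathfrak S(n)M(n)$, where
$\mathfrak S$ is the singular series. For the exponents considered here one
has $\mathfrak S(n)=1+O(s^{-1/4})$ by \eqref{eq:series}, so the predicted
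size is essentially $M(n)$.

Freiman asserted, and Scourfield \cite{Sc} proved, that enough terms of any
sequence of exponents with divergent reciprocal sum represent all large
integers. Br\"udern and Wooley \cite{BW} made this effective. Chow and
Dietmann \cite{CD} recently proved $G(k)\ll k$ in Waring's problem, and
Davidson \cite{Da} developed their method to obtain $R(n)\gg n^{H-1}$
whenever $H\ge6.873$. These arguments use diminishing ranges or very smooth
roots. They therefore detect only a small part of the predicted count.

For unrestricted roots one uses the mean value theorem of Bourgain, Demeter
and Guth \cite{BDG} and Wooley \cite{Wo}. With H\"older's inequality it gives
the asymptotic formula when
\begin{equation}\label{eq:quadratic}
 \sum_i\frac1{k_i(k_i+1)}>1
\end{equation}
(compare \cite{BY}). For equal exponents this is the familiar requirement of
about $k^2$ summands. For distinct exponents the sum in \eqref{eq:quadratic}
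is below $1/k_1$, however many summands are taken. When $k_1$ is large we know
of no earlier argument giving even $R(n)\ge\frac12M(n)$ for any $s$. We prove
the following.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d\ge1$. There are $C,\delta>0$, depending only on $k$ and
$d$, with the following property. Suppose that $k_1=k$ and
$1\le k_{i+1}-k_i\le d$ for $1\le i<s$. Then every sufficiently large $n$
satisfies
\begin{equation}\label{eq:lower}
 R(n)\ge(1-Cs^{-\delta})M(n).
\end{equation}
Moreover
\begin{equation}\label{eq:mean}
 \limsup_{X\to\infty}\frac1X\sum_{n\le X}
 \left|\frac{R(n)}{M(n)}-1\right|\le2Cs^{-\delta}.
\end{equation}
\end{theorem}

The theorem covers the ascending powers $x_1^2+x_2^3+\cdots+x_s^{s+1}$ and
every arithmetic progression of exponents. If the number of summands grows,
however slowly, the error disappears.

\begin{corollary}\label{cor:growing}
Let $2\le k_1<k_2<\cdots$ be an infinite sequence with bounded gaps. There is
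a function $s^*(X)\to\infty$ such that, whenever $s=s(X)\to\infty$ with
$s\le s^*(X)$, the first $s$ exponents satisfy $R(n)=(1+o(1))M(n)$ for all
but $o(X)$ integers $n\le X$.
\end{corollary}

The main step replaces a mean value estimate by a bound that holds for
typical roots. In it the number of summands is linear in the least exponent.

\begin{theorem}\label{thm:typical}
For each $\eps>0$ there is an integer $A$ with the following property. Let
$J\ge A$, put $H=\sum_{J<j\le AJ}1/j$, and let $N$ be sufficiently large.
Consider the tuples $(x_j)_{J<j\le AJ}$ with $1\le x_j\le N^{1/j}$. For at
least half of them, the value of $\sum_jx_j^j$ is attained by at most
$N^{H-1+\eps}$ of these tuples.
\end{theorem}

The exponent $H-1$ is best possible. With this number of summands, the
Hua-type moment estimates of \cite{Wo} save a power of $N$ whose exponent
tends to zero as $J$ grows.

These results fall short of the main conjectures in the subject. For fixed
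$s$ we do not prove an exact asymptotic formula, or an upper bound at each
individual $n$. We do not improve $G(k)$ or the number of summands in the
asymptotic formula for equal exponents. The value of $\delta$ supplied by the
proof is very small.

We describe the argument briefly. Choose the roots at random and let $S$ be
the sum. Adding an independent $j$th power raises the entropy of $S$ by some
amount $g_j$, and the $g_j$ total at most about $\log N$. If the new root is
divisible by $p$, its $j$th power leaves $S$ unchanged modulo $p^j$ and
perturbs the next $p$-adic digits. Thus a small gain forces those digits of
$S$ to be nearly uniform. Different exponents test different digits of the
same prime. We then average over $p$ to find a prime at which nearly all the
digits are tested successfully. Divisibility is imposed only on the auxiliary
roots, so the roots of $S$ remain unrestricted.

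Using multiples of $p$ to separate digits is Davenport's $p$-adic form of
diminishing ranges, which also underlies \cite{CD,Da}. The decrease of
entropy gains under convolution goes back to Kaimanovich and Vershik
\cite{KV}. The choice of a prime by the divergence of $\sum1/p$ is in the
spirit of Tao's entropy decrement argument \cite{Ta}. Section~\ref{sec:gain}
records the entropy inequalities, and Section~\ref{sec:short} distributes
short powers modulo prime powers. Section~\ref{sec:tower} proves
Theorem~\ref{thm:typical}. The final section applies the circle method.

\section{Entropy gains}\label{sec:gain}

Write $\e(t)=\exp(2\pi it)$ and $\T=\R/\Z$. Let $\Ent$ denote Shannon entropy
with natural logarithms, and let $I$ denote mutual information. All random
summands are integer-valued, independent and of finite entropy. The
\emph{gain} of $Y$ over $S$ is
\[
 g_S(Y)=\Ent(S+Y)-\Ent(S)=I(Y;S+Y)\ge0 .
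\]
It depends only on the two laws.

\begin{lemma}\label{lem:gain}
The gain has the following properties.
\begin{enumerate}
\item[(i)] One has $g_{S+S'}(Y)\le g_S(Y)$.
\item[(ii)] One has $g_S(Y_1+\cdots+Y_t)\le g_S(Y_1)+\cdots+g_S(Y_t)$.
\item[(iii)] Suppose that $\PP(Y=y)\ge\sum_\omega\pi_\omega\PP(Y_\omega=y)$
for all $y$, with finitely many weights $\pi_\omega\ge0$. Then
$g_S(Y)\ge\sum_\omega\pi_\omega g_S(Y_\omega)$.
\item[(iv)] If $q\mid q'$ and $Y$ is always divisible by $q$, then
\[
 \Ent(S\bmod q')-\Ent(S\bmod q)\ge\Ent(Y\bmod q')-g_S(Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the data processing inequality $I(Y;S+S'+Y)\le I(Y;S+Y)$. For
(ii), add the $Y_i$ one at a time and apply (i) at each step. In (iii) the law
of $Y$ is a mixture of the laws of the $Y_\omega$ and one remaining law.
Entropy is concave, and the remaining law has nonnegative gain.

For (iv), data processing gives
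\[
 g_S(Y)\ge I(Y;S+Y\bmod q')=\Ent(S+Y\bmod q')-\Ent(S\bmod q').
\]
The residue of $S+Y$ modulo $q'$ determines $S\bmod q$. Hence
\[
 \Ent(S+Y\bmod q')=\Ent(S\bmod q)+\Ent(S+Y\bmod q'\mid S\bmod q).
\]
Conditioning on the whole of $S$ shows that the last term is at least
$\Ent(Y\bmod q')$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $S$ take positive integer values, with $\EE S\le BN$ and $N\ge1$. Then
$\Ent(S)\le\log N+B+1$. If also $\Ent(S)\ge\log N-D$ with $D\ge0$, then with
probability at least $1/2$ the value taken by $S$ has probability at most
$N^{-1}\exp(2(B+D+1))$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $S$. The function
$\kappa(m)=(\exp(1/N)-1)\exp(-m/N)$ is a probability law on $m\ge1$, and
$\kappa(m)\ge N^{-1}\exp(-m/N)$. Put $W=\kappa(S)/\mu(S)+S/N$. Then $W\ge0$
and $\EE W\le B+1$. Since $\log y\le y$, we have
\[
 V:=W+\log N+\log\mu(S)\ge0 .
\]
Taking expectations gives the first assertion. Under the second hypothesis
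$\EE V\le B+D+1$. Markov's inequality gives $V\le2(B+D+1)$ with probability
at least $1/2$, and $\log(N\mu(S))\le V$.
\end{proof}

\section{Short powers modulo prime powers}\label{sec:short}

We use Bourgain's multilinear estimate in residue rings
\cite[Theorem 2]{Bo}. For each $\gamma>0$ it supplies an integer $r$ and
numbers $\eps_0,\tau_0,C_0>0$ with the following property. Let
$A_1,\ldots,A_r\subset\Z/q\Z$ satisfy $|A_i|>q^\gamma$. Suppose that, for
every divisor $q_1>q^{\eps_0}$ of $q$, each class modulo $q_1$ contains fewer
than $q_1^{-\gamma}|A_i|$ elements of $A_i$. Then
\begin{equation}\label{eq:bourgain}
 \Big|\sum_{w_1\in A_1}\cdots\sum_{w_r\in A_r}\e(bw_1\cdots w_r/q)\Big|
 \le C_0q^{-\tau_0}\prod_i|A_i|\qquad((b,q)=1).
\end{equation}
From now on $r,\tau_0,C_0$ are the values belonging to $\gamma=1/(4d)$. They
depend only on $d$.

\begin{lemma}\label{lem:multilinear}
Let $p$ be prime, $1\le f\le d$ and $m=\lceil p^{1/3}\rceil$. Let
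$w_1,\ldots,w_r$ be independent, each lying in any given class modulo $p$
with probability at most $1/m$. Then
$|\EE\,\e(bw_1\cdots w_r/p^f)|\le C_0p^{-\tau_0}$ whenever $p^f\nmid b$.
\end{lemma}

\begin{proof}
After reducing the fraction we may assume that $p\nmid b$. Fix $i$. Divide
$[0,1)$ into half-open intervals, one for each residue of $w_i$ modulo $p^f$,
with length equal to its probability. Keep the residues of one class modulo
$p$ adjacent. For $0\le\theta<1/m$ the points $\theta+l/m$, $0\le l<m$, then
select $m$ residues that are distinct modulo $p$. Averaging over $\theta$
expresses the law of $w_i\bmod p^f$ as a mixture of uniform laws on such
sets. These sets satisfy the hypotheses of \eqref{eq:bourgain} with $q=p^f$,
because $q^\gamma\le p^{1/4}<m$.
\end{proof}

The roots in the next lemma are too short for a direct application of
\eqref{eq:bourgain}. We first pass to sums of powers by H\"older's
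inequality, as Bourgain and Garaev \cite{BG} do for reciprocals. It is
essential that $h$ and $t$ do not depend on the exponent $j$.

\begin{lemma}\label{lem:short}
Let $0<a<1$, and put $h=\lceil1/a\rceil$ and
$t=\lceil2^{hr}(d+1)/\tau_0\rceil$. Fix $K\ge h$. For large $N$ there is a
set $\mathcal E$ of primes, with $\sum_{p\in\mathcal E}1/p\to0$ as
$N\to\infty$, for which the following holds.

Let $p\ge N^{1/K}$ be a prime outside $\mathcal E$, let $h\le j\le K$, and
let $v$ be an integer prime to $p$. Let $U_1,\ldots,U_r$ be powers of two in
$[p^a,\frac12N^{1/j}]$. Choose $u_i$ independently and uniformly among the
primes in $(U_i,2U_i]$. If $T$ is a sum of $t$ independent copies of
$(vu_1\cdots u_r)^j$, then
\[
 \Ent(T\bmod p^f)\ge f\log p-1\qquad(1\le f\le d).
\]
\end{lemma}

\begin{proof}
Let $h\le j\le K$, and let $U$ be a power of two in
$[N^{a/K},\frac12N^{1/j}]$. Define
\[
 w=w(j,U)=\sum_{l=1}^{2^{h-1}}(y_l^j-z_l^j),
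\]
where the $y_l,z_l$ are independent uniform primes in $(U,2U]$. Hua's lemma
\cite[Lemma 2.5]{Va} bounds the number of solutions of $w=0$ in positive
integers up to $2U$ by $O_{j,\eps}(U^{2^h-h+\eps})$. There are
$\gg(U/\log U)^{2^h}$ tuples of primes. Thus $\PP(w=0)\le U^{-h/2}$ for large
$N$.

A nonzero value of $w$ has modulus at most $2^hN$. For large $N$ it has at
most $K+1$ prime factors $p\ge N^{1/K}$. Therefore
\[
 \sum_{p\ge N^{1/K}}\PP(p\mid w,\ w\ne0)\le K+1 .
\]
Place $p\ge N^{1/K}$ in $\mathcal E$ if its term exceeds $p^{-1/2}$ for some
pair $(j,U)$. The primes arising from one pair have
$\sum p^{-1/2}\le K+1$, and hence $\sum1/p\le(K+1)N^{-1/(2K)}$. There are
$O(K\log N)$ pairs, so $\mathcal E$ has the required size.

Now take $p,j,U_i$ as in the statement, and let $w_i$ be independent with the
laws of $w(j,U_i)$. Since $U_i^{-h/2}\le p^{-1/2}$, we have
$\PP(p\mid w_i)\le2p^{-1/2}$. Each $w_i$ is a difference of two independent
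variables with the same law. By Cauchy's inequality no class modulo $p$ is
more likely than the zero class. Lemma~\ref{lem:multilinear} therefore
applies when $N$ is large.

For real $\beta$ and any $Y$ independent of $u_i$ and $w_i$, H\"older's
inequality gives
\[
 |\EE\,\e(\beta u_i^jY)|^{2^h}
 \le\EE_Y|\EE_{u_i}\e(\beta u_i^jY)|^{2^h}=\EE\,\e(\beta w_iY).
\]
Apply this to the $r$ factors in turn. For $p^f\nmid b$ we obtain
\[
 \big|\EE\,\e\big(b(vu_1\cdots u_r)^j/p^f\big)\big|^{2^{hr}}
 \le|\EE\,\e(bv^jw_1\cdots w_r/p^f)|\le C_0p^{-\tau_0}.
\]
By the choice of $t$, each nontrivial Fourier coefficient of $T\bmod p^f$ has
modulus at most $p^{-d}$ for large $N$. Fourier inversion bounds the
probability of each residue by $2p^{-f}$. This proves the lemma.
\end{proof}

\section{The tower over a prime}\label{sec:tower}

Put $P_j=N^{1/j}$. We consider independent positive integer variables $x_j$
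satisfying
\begin{equation}\label{eq:laws}
 \PP(x_j=x)\ge\frac1{3P_j}\quad(1\le x\le P_j),\qquad \EE\,x_j^j\le N .
\end{equation}

\begin{proposition}\label{prop:tower}
Let $d\ge1$ and $0<\eps<1$. There is $A_0=A_0(d,\eps)$ with the following
property. Let $J\ge A\ge A_0$ be integers. Let $\K\subset(J,AJ]$ contain one
of any $d$ consecutive integers of this interval, and put
$S=\sum_{j\in\K}x_j^j$. If \eqref{eq:laws} holds and $N$ is large in terms of
$d,\eps,A,J$, then with probability at least $1/2$ the value taken by $S$ has
probability at most $N^{\eps-1}$.
\end{proposition}

\begin{proof}
Put $L=\log N$, $K=AJ$, $\lambda=\eps/11$ and $a=\lambda/(4r)$. Take $h,t$
and $\mathcal E$ from Lemma~\ref{lem:short}, and require
$A_0\ge\max(h,d/\lambda)$. Since $\EE S\le KN$, Lemma~\ref{lem:mass} reduces
the assertion to
\begin{equation}\label{eq:target}
 \Ent(S)\ge(1-5\lambda)L .
\end{equation}
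Suppose that \eqref{eq:target} fails.

\smallskip\noindent\emph{The total gain.}
Let $g_j$ be the gain over $S$ of an independent copy of $x_j^j$. Write
$S_{<j}$ for the sum of the terms of $S$ with exponent below $j$. By
Lemma~\ref{lem:gain}(i),
\[
 g_j\le\Ent(S_{<j}+x_j^j)-\Ent(S_{<j}).
\]
These differences telescope, and so
\begin{equation}\label{eq:budget}
 \sum_{j\in\K}g_j\le\Ent(S)\le L .
\end{equation}

\smallskip\noindent\emph{The deficiency at each prime.}
Let $\mathcal P$ consist of the primes outside $\mathcal E$ with
$N^{1/K}\le p\le N^{\lambda/J}$. Mertens' theorem gives
\begin{equation}\label{eq:mertens}
 \sum_{p\in\mathcal P}\frac1p=\log(\lambda A)+o(1).
\end{equation}
For $p\in\mathcal P$ put
\[
 \K_p=\{j\in\K:N^\lambda<p^j\le N^{1-\lambda}\}.
\]
Every integer $j$ obeying these two inequalities satisfies
$J<j\le(1-\lambda)K\le K-d$. Thus each $j\in\K_p$ has a successor $j^+$ in
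$\K$, with $j^+\le j+d$. Also $d\log p\le\lambda L$. It follows that $\K_p$
is nonempty and that its least element is at most $\lambda L/\log p+d$. The
successor of its greatest element exceeds $(1-\lambda)L/\log p$. Hence
\[
 \sum_{j\in\K_p}(j^+-j)\log p\ge(1-3\lambda)L .
\]
Define
\[
 D(p,j)=(j^+-j)\log p-\Ent(S\bmod p^{j^+})+\Ent(S\bmod p^j).
\]
The entropy increments telescope to at most $\Ent(S)$. As \eqref{eq:target}
fails, we have
\begin{equation}\label{eq:deficiency}
 \sum_{j\in\K_p}(D(p,j)-1)\ge2\lambda L-K\ge\lambda L
 \qquad(p\in\mathcal P).
\end{equation}

\smallskip\noindent\emph{The gain from one level.}
Fix $j\in\K$. Consider the data $\omega=(p,U_1,\ldots,U_r,v)$, where
$p\in\mathcal P$ has $j\in\K_p$, each $U_i$ is a power of two in
$[p^a,\frac12p^{2a}]$, and
\[
 1\le v\le V:=\frac{P_j}{p\prod_i(2U_i)},\qquad p\nmid v .
\]
Since $P_j/p\ge N^{\lambda/j}\ge p^\lambda$ and $2ar=\lambda/2$, we have
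$V\ge p^{\lambda/2}$. For large $N$ there are thus at least $V/2$ choices of
$v$. Choose the primes $u_i\in(U_i,2U_i]$ uniformly and independently, and
put
\[
 x_\omega=pvu_1\cdots u_r\le P_j .
\]
A sum of $t$ independent copies of $x_\omega^j$ has the form $p^jT$, with $T$
as in Lemma~\ref{lem:short}. Its entropy modulo $p^{j^+}$ is at least
$(j^+-j)\log p-1$. Apply Lemma~\ref{lem:gain}(iv) with $q=p^j$ and
$q'=p^{j^+}$, and then Lemma~\ref{lem:gain}(ii). This gives
\begin{equation}\label{eq:level}
 t\,g_S(x_\omega^j)\ge D(p,j)-1 .
\end{equation}

\smallskip\noindent\emph{Comparison with an unrestricted root.}
Let $n_\omega$ be the number of possible tuples $(u_1,\ldots,u_r)$ for the
datum $\omega$. Put
\[
 \Omega=(a\lambda)^{-r-1},\qquad \pi_\omega=\frac{n_\omega}{3\Omega P_j}.
\]
We have $p>P_j^\lambda$ and $u_i>P_j^{a\lambda}$. An integer $x\le P_j$ has
at most $1/(a\lambda)$ prime factors exceeding $P_j^{a\lambda}$. It therefore
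arises from at most $\Omega$ tuples $(p,u_1,\ldots,u_r)$, and such a tuple
determines $\omega$ once $x$ is given. By \eqref{eq:laws},
\[
 \sum_\omega\pi_\omega\PP(x_\omega=x)\le\frac1{3P_j}\le\PP(x_j=x)
 \qquad(1\le x\le P_j).
\]
Thus Lemma~\ref{lem:gain}(iii) applies. The data with a given $p$ have total
weight at least
\[
 \frac1{6\Omega p}
 \bigg(\sum_U\frac{\#\{u\text{ prime}:U<u\le2U\}}{2U}\bigg)^{r},
\]
where $U$ runs over the powers of two in $[p^a,\frac12p^{2a}]$. The inner sum
is at least half the sum of $1/u$ over the primes in
$(2p^a,\frac12p^{2a}]$. By Mertens' theorem it is at least
$\frac12\log2+o(1)>\frac13$. The weight is consequently at least $c/p$, where
$c=3^{-r}/(6\Omega)$ depends only on $d$ and $\eps$. Gains are nonnegative,
so \eqref{eq:level} yields
\[
 g_j\ge\frac ct\sum_{\substack{p\in\mathcal P\\ j\in\K_p}}
 \frac{D(p,j)-1}{p}.
\]

Sum this over $j$ and use \eqref{eq:budget}, \eqref{eq:mertens} and
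\eqref{eq:deficiency}. We obtain
\[
 L\ge\frac{c\lambda L}{t}\big(\log(\lambda A)+o(1)\big).
\]
The numbers $c,\lambda,t$ depend only on $d$ and $\eps$. If
$\log(\lambda A_0)\ge2t/(c\lambda)$, this is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We may take $\eps<1$. The uniform laws on $1\le x\le P_j$ satisfy
\eqref{eq:laws}. Apply Proposition~\ref{prop:tower} with $d=1$. There are at
most $N^H$ tuples, so a value of probability at most $N^{\eps-1}$ is attained
by at most $N^{H-1+\eps}$ of them.
\end{proof}

\section{Representations and the mean deviation}\label{sec:circle}

We now prove Theorem~\ref{thm:main}. Implied constants without subscripts
depend only on $k$ and $d$. The notation $o(\cdot)$ refers to $n\to\infty$
with all other parameters fixed. By enlarging $C$ we may assume, in proving
\eqref{eq:lower}, that $s$ is large in terms of $k$ and $d$.

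\paragraph{The weights.}
Put $N=n/H$. For each exponent $j$ choose the root $x_j$ independently, with
\[
 \PP(x_j=x)=Z_j^{-1}\exp(-x^j/N)\qquad(x\ge1).
\]
Comparison with an integral gives
$\Gamma(1+1/j)P_j-1\le Z_j\le\Gamma(1+1/j)P_j\le P_j$ and
$\EE\,x_j^j\sim N/j$. Hence \eqref{eq:laws} holds for large $n$. Let $S$ be
the sum of all $s$ powers. Every representation of $n$ has probability
$\exp(-H)/\prod_jZ_j$, and therefore
\begin{equation}\label{eq:probability}
 N\,\PP(S=n)=(1+o(1))\,G\,\frac{R(n)}{M(n)},\qquad
 G=\frac{H^{H-1}\exp(-H)}{\Gamma(H)}\gg H^{-1/2}.
\end{equation}
The last bound follows from Stirling's formula.

Write $\phi_j(\alpha)=\EE\,\e(\alpha x_j^j)$ and
$c_j(q,b)=q^{-1}\sum_{x=1}^q\e(bx^j/q)$. The function
$\exp(-(1-2\pi i\theta)x^j/N)$ has total variation $O(1+|\theta|)$ on
$x\ge0$. Its integral is $\Gamma(1+1/j)P_j(1-2\pi i\theta)^{-1/j}$. Summation
in residue classes gives
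\begin{equation}\label{eq:major}
 \phi_j(b/q+\theta/N)=c_j(q,b)(1-2\pi i\theta)^{-1/j}
 +O_j\big(q(1+|\theta|)N^{-1/j}\big).
\end{equation}
For $(b,q)=1$ one has $c_j(q,b)\ll_jq^{-1/j}$ \cite[Theorem 4.2]{Va}.

\paragraph{The arcs.}
Call the shortest initial segment of the exponents with reciprocal sum at
least $3$ the \emph{first block}. Since $k_i\le k+(i-1)d$, its exponents are
bounded by some $k^*=k^*(k,d)$. Put
\[
 \tau=\frac1{8k^*},\qquad \sigma=2^{-k}\tau .
\]
Let $\M$ consist of the points $b/q+\theta/N$ with $(b,q)=1$, $q\le N^\tau$
and $|\theta|\le N^\tau$. For fixed $Q\ge1$, let $\M_Q$ be the part with
$q\le Q$ and $|\theta|\le Q$.

Outside $\M$, Dirichlet's theorem gives a reduced fraction with
$N^\tau<q\le N^{1-\tau}$ and $|\alpha-b/q|\le q^{-2}$. Apply Weyl's
inequality \cite[Lemma 2.4]{Va} to the partial sums of length at most
$P_k\log N$ and sum by parts. The remaining terms have negligible weight. We
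obtain
\begin{equation}\label{eq:weyl}
 \sup_{\alpha\notin\M}|\phi_k(\alpha)|\ll N^{-\sigma}.
\end{equation}
Let $\Phi$ be the product of the $\phi_j$ over the first block. On $\M$,
formula \eqref{eq:major} gives
$\Phi\ll(q(1+|\theta|))^{-3}+N^{-6\tau}$. The measure of $\M$ is
$O(N^{3\tau-1})$. Thus
\begin{equation}\label{eq:prune}
 N\int_{\M\setminus\M_Q}|\Phi(\alpha)|\dd\alpha\ll Q^{-1}+o(1).
\end{equation}

\paragraph{Two truncated sums.}
Fix an integer $A\ge\max(3,k^*,A_0(d,\sigma/2))$, depending only on $k$ and
$d$. Let $m$ be the greatest integer with $A^{3m+1}\le k_s$. Since
$k_s\ge s$,
\[
 2^{-m}\ll s^{-\delta},\qquad \delta=\frac{\log2}{3\log A}<\frac14 .
\]
For $1\le l\le2m$ let $T_l$ be the sum of the powers whose exponents lie in
$(A^l,A^{l+1}]$. Proposition~\ref{prop:tower} applies to each $T_l$. Call
$T_l$ \emph{good} when it takes a value of probability at most
$N^{\sigma/2-1}$. These events are independent, and each has probability at
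least $1/2$.

Put $S_1=T_1+\cdots+T_m$ and $S_2=T_{m+1}+\cdots+T_{2m}$. For $i=1,2$ define
\[
 \mu_i(y)=\PP(S_i=y\text{ and some summand }T_l\text{ of }S_i\text{ is good}),
 \qquad \widehat\mu_i(\alpha)=\sum_y\mu_i(y)\e(\alpha y).
\]
Then $|\widehat\mu_i|\le1$ and
\begin{equation}\label{eq:truncation}
 |\widehat\mu_i(\alpha)-\EE\,\e(\alpha S_i)|\le2^{-m}.
\end{equation}
Conditioning on all the summands but one gives
$\mu_i(y)\le mN^{\sigma/2-1}$. By Parseval's identity and Cauchy's
inequality,
\begin{equation}\label{eq:square}
 \int_\T|\widehat\mu_1\widehat\mu_2|\dd\alpha\le mN^{\sigma/2-1}.
\end{equation}

Let $\K_0$ be the set of exponents not used in $S_1$ or $S_2$. Put
$H_0=\sum_{j\in\K_0}1/j$ and $\Psi=\prod_{j\in\K_0}\phi_j$. The set $\K_0$
contains the first block. The exponents in $S_1$ and $S_2$ are at most
$A^{2m+1}\ll s^{2/3}$, so $\K_0$ also contains every $k_i$ with $i$ above a
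constant multiple of $s^{2/3}$. Thus $|\K_0|\ge s/2$ and
$H_0\gg\log s\gg H$. Bernoulli's inequality gives
\begin{equation}\label{eq:real}
 \int_\R|1-2\pi i\theta|^{-H_0}\dd\theta
 \le\int_\R\frac{\mathrm d\theta}{1+2\pi^2H_0\theta^2}\ll H^{-1/2}\ll G .
\end{equation}

For $q\ge2$ and $(b,q)=1$, the two terms $x\equiv0,1\pmod q$ show that
\[
 |c_j(q,b)|\le\frac{q-2+2\cos(\pi/q)}q\le1-\frac4{q^3}.
\]
Use this for $q\le s^{1/4}$. For larger $q$ the first block contributes a
factor $O(q^{-3})$. It follows that
\begin{equation}\label{eq:series}
 \sum_{q\ge2}\ \sum_{\substack{b\bmod q\\(b,q)=1}}\
 \prod_{j\in\K_0}|c_j(q,b)|
 \ll s^{1/2}\exp(-2s^{1/4})+s^{-1/4}\ll s^{-1/4}.
\end{equation}

\paragraph{The lower bound.}
Truncation only removes representations, so
\[
 \PP(S=n)\ge\int_\T\widehat\mu_1(\alpha)\widehat\mu_2(\alpha)
 \Psi(\alpha)\e(-n\alpha)\dd\alpha .
\]
We estimate $N$ times this integral. The complement of $\M$ contributes
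$o(1)$, by \eqref{eq:weyl} and \eqref{eq:square}. The set $\M\setminus\M_Q$
contributes $O(Q^{-1})+o(1)$, by \eqref{eq:prune}. On $\M_Q$ the error in
\eqref{eq:major} is $o(1)$ for every exponent. The arcs of $\M_Q$ with
$q\ge2$ therefore contribute $O(s^{-1/4}G)+o(1)$, by \eqref{eq:real} and
\eqref{eq:series}.

On the arc with $q=1$, replace each $\widehat\mu_i(\alpha)$ by
$\EE\,\e(\alpha S_i)$. By \eqref{eq:truncation} and \eqref{eq:real} this
costs $O(2^{-m}G)+o(1)$. Since $n/N=H$, what remains is
\[
 \int_{-Q}^Q(1-2\pi i\theta)^{-H}\e(-H\theta)\dd\theta+o(1)
 =G+O(Q^{-2})+o(1).
\]
Here we used Fourier inversion for the density $y^{H-1}\exp(-y)/\Gamma(H)$ at
$y=H$. Let $n\to\infty$ and then $Q\to\infty$. By \eqref{eq:probability},
\[
 \liminf_{n\to\infty}\frac{R(n)}{M(n)}\ge1-O(s^{-\delta}).
\]
This proves \eqref{eq:lower}.

\paragraph{The mean deviation.}
Counting the lattice points with $\sum_ix_i^{k_i}\le X$ gives
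$\sum_{n\le X}R(n)\sim XM(X)/H$. Partial summation then gives
$\sum_{n\le X}R(n)/M(n)\sim X$. For real $y$ one has
\[
 |y-1|=(y-1)+2\max(0,1-y).
\]
Take $y=R(n)/M(n)$ and average over $n\le X$. The first term has mean $o(1)$.
By \eqref{eq:lower} the second is at most $2Cs^{-\delta}$ for all large $n$.
This proves \eqref{eq:mean} and completes the proof of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
Choose an increasing sequence $X_s\to\infty$ such that, for the first $s$
exponents, the mean in \eqref{eq:mean} is at most $3Cs^{-\delta}$ whenever
$X\ge X_s$. Put $s^*(X)=\max\{s:X_s\le X\}$. For $s\le s^*(X)$, Markov's
inequality shows that $|R(n)/M(n)-1|\le s^{-\delta/2}$ for all but
$3Cs^{-\delta/2}X$ integers $n\le X$.
\end{proof}

\end{document}
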